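# Sharp Minimax Rates for Networks with Dependence Along a Latent Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of edge probabilities in the composite graphon model of Wu, Olhede and Wolfe, in which edges are dependent along an unobserved order. The known risk bounds grow like $\tau^2$, where $\tau$ is the length of the dependence. We determine the true cost of dependence. (i) Below the trivial level one, the minimax rate is $\tau(k^2/n^2+\log k/n)$ for $k$ groups and $(\tau/n^2)^{\alpha/(1+\alpha)}+(\tau/n)\log(e+n/\tau)$ for $\alpha$-Hölder graphons. No Markov assumption is needed, and sparse networks are covered. (ii) The same rates hold when the latent variables are i.i.d. and unrelated to the order, provided $k\le n/\log n$. (iii) If the edges are in addition uniformly ergodic Markov chains, then over a polynomial range of $\tau$ the Hölder rate is smaller by exactly the factor $(\log n)^{1/(1+\alpha)}$.

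MSC2020 subject classifications: 62G05, 62C20, 05C80, 60E15.

## 1 Introduction

Most of the theory of network estimation assumes that edges are independent given latent node variables. Under this assumption Gao, Lu and Zhou [5] found the minimax rates $k^2/n^2+\log k/n$ for block models and $n^{-2\alpha/(1+\alpha)}+\log n/n$ for Hölder graphons. Klopp, Tsybakov and Verzelen [7] extended these to sparse networks. A network formed one edge at a time need not satisfy the assumption, and we would like to know how much accuracy is then lost.

Wu, Olhede and Wolfe [16] posed this question for the composite graphon model. Its edge variables form a Markov chain along a latent order, with a dependence parameter $\chi<1$. Writing $\tau=(1-\chi)^{-1}$, their Theorems 5.1 and 5.2 bound the risk of least squares by constant multiples of
$$\tau^2\Big(\frac{k^2}{n^2}+\frac{\log k}{n}\Big)\qquad\text{and}\qquad \tau^2n^{-2\alpha/(1+\alpha)}\log n. \tag{1.1}$$
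We know of no improvement of (1.1), and of no lower bound for this model that grows with $\tau$. Related work on dependent edges uses repeated networks, layers or snapshots [3, 12, 17].

We make four contributions. First, we improve both bounds in (1.1). The factor $\tau^2$ becomes $\tau$ for block models and $\tau^{\alpha/(1+\alpha)}$ in the nonparametric term. We assume only a bound on the sum of the dependence coefficients, and allow any sparsity.

Second, we prove matching lower bounds, already for first-order chains with a known order. Consistent estimation of a Hölder graphon is thus possible exactly when $\tau=o(n)$, whereas (1.1) needs $\tau=o(\sqrt n)$ at best.

Third, we treat i.i.d. latent variables with an order that does not depend on them. Consecutive edges then typically belong to different blocks, so one might expect a faster rate. We show that the rate is unchanged, because a dependent graph with constant edge probability can have exactly the same law as a structured one. The confounding of dependence with heterogeneity is an old theme [4], and we give it a sharp form.

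Fourth, we show that this conclusion fails, by a precise logarithmic factor, for the Markov chains of [16].

Sections 2 and 3 set out the model and the dependence measure. Section 4 treats arbitrary latent variables, and Section 5 treats i.i.d. ones. Auxiliary proofs are in the supplemental material.

## 2 Notation and the Composite Graphon Model

Let $n\ge2$, and let $\mathcal E$ be the set of the $N=n(n-1)/2$ unordered pairs from $[n]=\{1,\dots,n\}$. A graph is a vector $A\in\{0,1\}^{\mathcal E}$, and $\|\cdot\|$ is the Euclidean norm. The constants $c,C>0$, and those implied by $\asymp$, depend at most on the parameters $\alpha,M$ below, and on $\eta$ in Theorem 5.2.

**Definition 2.1.** Let $f:[0,1]^2\to[0,1]$ be symmetric, let $\xi\in[0,1]^n$, and let $\rho\in(0,1]$ be known. A *composite graphon model* consists of a law for $A$ with
$$\theta_{ij}:=\mathbb EA_{ij}=\rho f(\xi_i,\xi_j),$$
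and a bijection $\omega:\mathcal E\to[N]$, the *latent order*. The ordered edge variables are $B_s=A_{\omega^{-1}(s)}$.

We consider two classes of graphons.

**(A)** $\mathcal W_k$, for $1\le k\le n$, consists of the functions $f(x,y)=Q_{\zeta(x)\zeta(y)}$ with $\zeta:[0,1]\to[k]$ measurable.

**(B)** $\mathcal F_\alpha(M)$, for $0<\alpha\le1$, consists of those with $|f(x,y)-f(x',y')|\le M(|x-x'|+|y-y'|)^\alpha$.

**Definition 2.2.** Let $\mathcal F$ be a class of graphons and $\mathcal P$ a condition on the law of $(B_s)$. We consider the minimax risk $\inf_{\hat\theta}\sup\mathbb E\,n^{-2}\|\hat\theta-\theta\|^2$ in two designs.

- In the *fixed design* the supremum is over $f\in\mathcal F$, $\xi$, $\omega$ and all laws satisfying $\mathcal P$. The risk is denoted by $R_{\rm fix}(\mathcal F,\mathcal P)$.
- In the *random design* the $\xi_i$ are i.i.d. uniform and $\omega$ does not depend on them. The supremum is over $f$, $\omega$ and all conditional laws of $A$ given $\xi$ satisfying $\mathcal P$. The risk is denoted by $R_{\rm ran}(\mathcal F,\mathcal P)$.

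Clearly $R_{\rm ran}\le R_{\rm fix}$. The fixed design is the setting of Theorem 5.1 of [16] and corresponds to the minimax convention of [5]. The random design is the setting of Theorem 5.2 of [16]. Our rates are
$$\psi_k(\kappa)=\min\Big\{1,\ \kappa\Big(\frac{k^2}{n^2}+\frac{\log k}n\Big)\Big\},\qquad 
\varphi_\alpha(\kappa)=\min\Big\{1,\ \Big(\frac\kappa{n^2}\Big)^{\frac\alpha{1+\alpha}}+\frac\kappa n\log\Big(e+\frac n\kappa\Big)\Big\}.$$

For an interval $I$, let $\phi_I$ be its indicator in case (A), and the tent function of height one supported on $I$ in case (B). Given a partition of $[0,1]$ into intervals of length at least $h$ and a symmetric array with $|\beta_{IJ}|\le\delta\le1/4$, put
$$f(x,y)=\tfrac12+\sum_{I,J}\beta_{IJ}\phi_I(x)\phi_J(y). \tag{2.1}$$
In case (B) this function has oscillation at most $2\delta$ and Lipschitz constant at most $2\delta/h$. It therefore lies in $\mathcal F_\alpha(M)$ whenever $\delta\le Mh^\alpha/2$.

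## 3 The Dependence Length and a Bernstein Inequality

Let $\mathcal B_s=\sigma(B_1,\dots,B_s)$, which is trivial for $s\le0$. Following [16] and the predictive dependence measure of Wu [15], define
$$\Delta(h)=\max_s\big\|\mathbb E(B_s\mid\mathcal B_{s-h})-\mathbb EB_s\big\|_\infty .$$
This is non-increasing in $h$. We call $1+\sum_{h\ge1}\Delta(h)$ the *dependence length*, and write $\mathcal D(\tau)$ for the condition that it is at most $\tau$.

The condition used in [16] will be denoted by $\mathcal M(\chi)$. For some $l\ge1$ not depending on $\xi$, the sequence $(B_s)$ is a possibly inhomogeneous Markov chain of order $l$, and the windows $U_s=(B_s,\dots,B_{s-l+1})$ satisfy
$$\mathbb P(U_s=a\mid U_{s-l}=b)\ge(1-\chi^l)/2\qquad\text{for all }s\ge l\text{ and all }a,b.$$
Variables with non-positive index are independent fair coins.

**Proposition 3.1.** *$\mathcal M(\chi)$ implies $\mathcal D(2/(1-\chi))$.*

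*Proof.* Each $l$-step transition contracts total variation by the factor $\chi^l$. Hence $\Delta(h)\le\chi^{l\lfloor h/l\rfloor}$, and the dependence length is at most $l/(1-\chi^l)$. If $l\ge2$, then $(1-\chi^l)/2\le2^{-l}$ forces $\chi^l\ge1/2$. So for every $l$,
$$l/(1-\chi^l)\le2/(1-\chi).\qquad\Box \tag{3.1}$$

**Proposition 3.2.** *Let a binary sequence satisfy $\mathcal D(\tau)$, with all $\mathbb EB_s\le\rho$. If $\|a\|_\infty\le1/(36\tau)$, then*
$$\Lambda(a):=\log\mathbb E\exp\sum_sa_s(B_s-\mathbb EB_s)\le36\rho\tau\|a\|^2 .$$

The proof is in Section A. For $\rho=1$, bounds linear in $\tau$ also follow from Rio [10] or, for Markov chains, Paulin [9]. Related Bernstein inequalities appear in [11, 14]. We need the factor $\rho$ for non-stationary sequences under a condition on $\Delta$ alone.

## 4 Minimax Rates in the Fixed Design

Let $\Theta_k$ be the set of vectors $\vartheta_{ij}=Q_{z(i)z(j)}$ with $z:[n]\to[k]$ and symmetric $Q\in[0,\rho]^{k\times k}$. Let $\hat\theta$ minimize $\|A-\vartheta\|$ over $\Theta_k$. This is the restricted least squares estimator of [7]. For $\rho=1$ it is the estimator of [5, 16].

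**Theorem 4.1.** *Assume $\mathcal D(\tau)$ and $\|\theta\|_\infty\le\rho$. For every $t>0$, with probability at least $1-e^{-t}$,*
$$\|\hat\theta-\theta\|^2\le3\min_{\vartheta\in\Theta_k}\|\vartheta-\theta\|^2+C\rho\tau(k^2+n\log k+t).$$

*Proof.* We follow the covering approach of [5, 7]. Let $\theta^*$ attain the minimum, and put $\varepsilon=A-\theta$. For each $z$, let $V_z$ be spanned by $\theta^*$ and the vectors that are constant on the blocks of $z$. Its dimension is at most $2k^2$. Set
$$x=t+n\log k+2k^2\log5,\qquad R^2=32^2\cdot36\rho\tau x.$$

If $\|v\|\le R$ and $\|v\|_\infty\le\rho$, then Proposition 3.2 with $a=v/(32\cdot36\rho\tau)$ gives $\mathbb P(\langle v,\varepsilon\rangle>R^2/16)\le e^{-x}$. The vectors of $V_z$ satisfying these two constraints form the unit ball of a norm. This ball has a $1/2$-net in that norm with at most $5^{2k^2}$ points. So, with probability at least $1-e^{-t}$, we have $\langle v,\varepsilon\rangle\le R^2/8$ on all these balls. Rescaling longer vectors gives
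$$\langle v,\varepsilon\rangle\le(R^2+\|v\|^2)/8\qquad\text{for all }z\text{ and all }v\in V_z\text{ with }\|v\|_\infty\le\rho .$$
Take $v=\hat\theta-\theta^*$. The definition of $\hat\theta$ yields $\|\hat\theta-\theta\|^2\le\|\theta^*-\theta\|^2+2\langle v,\varepsilon\rangle$. The result follows from $\|v\|^2\le2\|\hat\theta-\theta\|^2+2\|\theta^*-\theta\|^2$. $\Box$

**Theorem 4.2.** *(i) Let $\tau\ge2$, $\rho\in(0,1]$ and $\kappa=\tau/\rho$. For all $1\le k\le n$ and $0<\alpha\le1$,*
$$R_{\rm fix}(\mathcal W_k,\mathcal D(\tau))\asymp\rho^2\psi_k(\kappa),\qquad R_{\rm fix}(\mathcal F_\alpha(M),\mathcal D(\tau))\asymp\rho^2\varphi_\alpha(\kappa).$$

*(ii) Let $\rho=1$ and $1/2\le\chi<1$. The same rates hold under $\mathcal M(\chi)$ with $\kappa=(1-\chi)^{-1}$, except that the lower bound is not claimed for $k=2$.*

*Least squares attains all these rates.*

*Proof. Upper bounds.* By Proposition 3.1 it suffices to treat (i). Integrate Theorem 4.1 over $t$, and note that the loss never exceeds $\rho^2$. This settles (A), and (B) when $\kappa\ge n$.

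In case (B), cutting $[0,1]$ into $k$ equal intervals bounds the approximation term by $Cn^2\rho^2k^{-2\alpha}$. For $\kappa<n$, take
$$k=\Big\lceil\min\big\{(n^2/\kappa)^{1/(2+2\alpha)},\ (n/\kappa)^{1/(2\alpha)}\big\}\Big\rceil .$$
Each of $k^{-2\alpha}$, $\kappa k^2/n^2$ and $\kappa\log k/n$ is then at most $C\varphi_\alpha(\kappa)$.

*Lower bounds.* Let $C_1,\dots,C_G$ be disjoint sets of pairs, called *cells*. Suppose each has at most $m$ pairs and together they have at least $n^2/8$. For $\sigma\in\{\pm1\}^G$, let $\theta^\sigma$ equal $\rho(1/2+\delta\sigma_g)$ on $C_g$ and $\rho/2$ elsewhere, where
$$\delta^2\le\min\{1,\kappa/m\}/256 .$$

Order the pairs cell by cell. Within a cell, each variable after the first copies its predecessor with probability $1-1/\tau$. Every other variable is a fresh Bernoulli draw with the prescribed mean. Then $\Delta(h)\le(1-1/\tau)^h$, so $\mathcal D(\tau)$ holds. If $\rho=1$, all transition probabilities are at least $1/(4\tau)$. Thus $\mathcal M(\chi)$ holds with $l=1$ for the choice $\tau=1/(2(1-\chi))\ge1$.

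A cell is a function of its fresh draws and their times, and the law of these times does not involve $\sigma$. Changing one sign therefore produces a Kullback–Leibler divergence of at most
$$(1+m/\tau)\cdot64\rho\delta^2\le1/2 .$$
By Pinsker's inequality, under uniformly random signs every test of $\sigma_g$ errs with probability at least $1/4$. If the cell average of an estimator is on the wrong side of $\rho/2$, its squared error on $C_g$ is at least $|C_g|\rho^2\delta^2$. Summing over $g$, as in Assouad's lemma, shows that the risk is at least $\rho^2\delta^2/32$.

We use two arrangements of cells.

1. Split the nodes into $K\le n$ groups of size at most $2n/K$, and let the cells be the blocks. Then $m=4n^2/K^2$, and $\theta^\sigma$ is a block model with $K$ groups.
2. Call $\lfloor n/2\rfloor$ nodes rows, and split the others into $d\le n$ groups $J_b$ of size at most $2n/d$. Let the cells be $\{i\}\times J_b$ for rows $i$. Then $m=2n/d$. Grouping the rows by their sign patterns shows that $\theta^\sigma$ is a block model with $K=2^d+d$ groups.

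For (A), take $K=k$ in the first arrangement. For $k\ge3$, take the largest $d$ with $2^d+d\le k$ in the second. The clustering term for $k=2$ in (i) comes from Step 2 of the proof of Theorem 5.1.

For (B), use (2.1) with $K$ equal intervals and place the latent variables at their midpoints. This realizes every $\theta^\sigma$ provided $\delta\le MK^{-\alpha}/2$. Take $K=\lceil(n^2/\kappa)^{1/(2+2\alpha)}\rceil$ in the first arrangement and $d=\max\{1,\lfloor\frac14\log_2(n/\kappa)\rfloor\}$ in the second. In both cases $\min\{1,\kappa/m\}\le CK^{-2\alpha}$. Hence $\delta^2=c\min\{1,\kappa/m\}$ is allowed, and we obtain the two terms of $\varphi_\alpha$. $\Box$

**Interpretation.** Relative to the scale $\rho^2$, dependence and sparsity enter only through $\tau/\rho$. Dependence of length $\tau$ costs as much as keeping each edge with probability $1/\tau$. For example, when $\rho=\alpha=1$ and $\tau=\sqrt n$, the second bound in (1.1) is uninformative, while the minimax risk is of order $n^{-1/2}\log n$.

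## 5 Minimax Rates in the Random Design

The chains above follow the blocks, which the random design forbids. We use instead the fact that the order is unknown, and exhibit one random graph with two explanations.

**Lemma 5.1.** *Let $(A,\theta)$ be random and let $G_0,G_1$ be events. Suppose that, given $G_1$, the law of $(A,\theta)$ is a mixture of random design models in $(\mathcal F,\mathcal P)$. Suppose that, given $G_0$, the law of $A$ is a mixture of such models with $f\equiv1/2$. Then*
$$R_{\rm ran}(\mathcal F,\mathcal P)\ge\frac1{4n^2}\,\mathbb E\big[\|\theta-\rho/2\|^2\mathbf 1_{G_0\cap G_1}\big].$$

*Proof.* Take expectations in $\|\theta-\rho/2\|^2\mathbf 1_{G_0\cap G_1}\le2\|\hat\theta-\theta\|^2\mathbf 1_{G_1}+2\|\hat\theta-\rho/2\|^2\mathbf 1_{G_0}$. $\Box$

We will also use a consequence of Chernoff's bound. Given $K\le n/\log n$ intervals of length at most $1/K$,
$$\mathbb P(\text{some interval contains more than }8n/K\text{ of the }\xi_i)\le n^{-7}\le1/128. \tag{5.1}$$

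### 5.1 Bounded dependence length

For $0<\gamma\le1/16$, put $r=\lfloor1/(8\gamma)\rfloor$. A law is *$\gamma$-attainable* if it is the law at time $r$ of a martingale that starts at zero and has increments bounded by $\gamma$. The next two lemmas are proved in Section B.

**Lemma 5.2.** *Let $\tau\ge2$ and $\kappa=\tau/\rho$. Partition $\mathcal E$ into cells $C_1,\dots,C_G$ of size at most $m$, and let $\gamma\le\min\{1/16,\kappa/(4m)\}$. Let $\mu\in[1/4,3/4]^{\mathcal E}$ and $Z_e=\sum_{t=1}^rD_{e,t}$, with $|D_{e,t}|\le\gamma$.*

*Suppose there is a filtration, indexed lexicographically by $(g,t)\in[G]\times[r]$, with the following property. For $e\in C_g$, the variable $D_{e,t}$ is measurable at time $(g,t)$ and has mean zero given the preceding time.*

*Given $Z$, draw the edges independently with probabilities $\rho(\mu_e+Z_e)$. The resulting law is a mixture of laws satisfying $\mathcal D(\tau)$, each with mean $\rho\mu$. The mixing variable is the order, which lists the cells in turn and is uniform within each cell.*

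**Lemma 5.3.** *(a) The uniform law on $[-\delta,\delta]$ is $\gamma$-attainable if $\delta^2\le\gamma/128$.*

*(b) Let $\gamma\le1/128$ and $d\ge1$. There are a number $\delta$ with $\gamma/1024\le\delta^2\le\gamma/128$, a finitely valued random symbol $\sigma$, and functions $v,u$ such that:*

- *every value of $\sigma$ has probability at least $1/(64d)$, and the entropy of $\sigma$ is at most $4$ bits;*
- *$|v|\le\delta$, $\ \mathbb Ev(\sigma)^2\ge\delta^2/2$ and $0\le u\le\delta/\sqrt d$;*
- *$v(\sigma)+u(\sigma)U$ is $\gamma$-attainable, where $U$ is independent and uniform on $[-1,1]$.*

**Theorem 5.1.** *Let $\tau\ge2$, $\rho\in(0,1]$ and $\kappa=\tau/\rho$. For all $k\le n/\log n$ and $0<\alpha\le1$,*
$$R_{\rm ran}(\mathcal W_k,\mathcal D(\tau))\asymp\rho^2\psi_k(\kappa),\qquad R_{\rm ran}(\mathcal F_\alpha(M),\mathcal D(\tau))\asymp\rho^2\varphi_\alpha(\kappa).$$

*Proof.* The upper bounds are in Theorem 4.2. For the lower bounds we apply Lemma 5.1 three times, with $G_1$ the whole space.

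*Step 1: the nonparametric term.* Let $K\le n/\log n$, and put $m=64n^2/K^2$, $\gamma=\min\{1/16,\kappa/(4m)\}$ and $\delta^2=c\gamma$. Take $f$ as in (2.1) with $K$ equal intervals. Let the coefficients be uniform on $[-\delta,\delta]$ and independent up to symmetry. Given $f$ and $\xi$, draw the edges independently.

Let $G_0$ be the event that no interval contains more than $8n/K$ latent variables. For $\xi\in G_0$, the blocks are cells of size at most $m$. On each block, $f(\xi_i,\xi_j)-1/2$ is a single $\gamma$-attainable variable times a fixed weight in $[0,1]$. By Lemma 5.2, the law of $A$ given this $\xi$ is a mixture of models with $f\equiv1/2$. In those models $\xi$ is only a parameter of the order and of the law; their own latent variables play no role.

Each $(\theta_e-\rho/2)^2$ is at most $\rho^2\delta^2$ and has mean at least $\rho^2\delta^2/27$. By (5.1) the risk is therefore at least $c\rho^2\min\{1,\kappa K^2/n^2\}$. For (A), take $K=k$. For (B), take $K\asymp\max\{1,(n^2/\kappa)^{1/(2+2\alpha)}\}$. This is compatible with $K\le n/\log n$, and for small $c$ it gives $f\in\mathcal F_\alpha(M)$.

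*Step 2: two groups.* Put $\gamma'=\min\{1/16,\kappa/(4n)\}$ and $\delta^2=\gamma'/2048$. Let $g=-\delta$ on $[0,1/2]$ and $g=\delta$ on $(1/2,1]$, and let $f(x,y)=1/2+g(x)+g(y)$. With $U_i$ independent and uniform on $[-\delta,\delta]$, draw the edges independently with probabilities $\rho\{f(\xi_i,\xi_j)+U_i+U_j\}$.

Let each pair $e$ choose one of its endpoints, independently and uniformly, as its *owner* $o(e)$. Replacing $U_i+U_j$ by $2U_{o(e)}$ leaves the law unchanged. The pairs with a common owner form a cell of size at most $n$, and these cells do not depend on $\xi$. By Lemmas 5.2 and 5.3(a), we have a mixture of random design models with graphon $f$.

On the other hand, the variables $g(\xi_i)+U_i$ are i.i.d. uniform on $[-2\delta,2\delta]$. The same argument, applied to them, shows that $A$ is a mixture of models with $f\equiv1/2$. The risk over $\mathcal W_2$ is therefore at least $c\rho^2\min\{1,\kappa/n\}$. This gives the clustering term for $2\le k<2^{15}$.

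*Step 3: the logarithmic factor.* Let $d\le\max\{1,\log n\}$ be a positive integer. Put $\gamma=\min\{1/128,\kappa d/(32n)\}$, and take $\delta,\sigma,v,u$ from Lemma 5.3(b).

Draw independent symbols $\sigma_1,\sigma_2,\dots$. Stop after $d$ symbols, or as soon as the product of their probabilities is below $2^{-8d}$. Call the result a *word* $w$. Put $v_b(w)=v(\sigma_b)$ and $u_b(w)=u(\sigma_b)$, both being zero if the word has fewer than $b$ symbols.

Every word has probability at least $2^{-8d}/(64d)\ge2^{-14d}$. By the entropy bound and Markov's inequality, each position $b\le d$ is reached with probability at least $1/2$. Hence $\mathbb Ev_b(w)^2\ge\delta^2/4$.

Cut $[0,1/2]$ into intervals $I_w$ of length $\mathbb P(w)/2$, and cut $(1/2,1]$ into $d$ equal intervals $J_b$. Define $f$ by (2.1) with $\beta_{I_wJ_b}=\beta_{J_bI_w}=c_0v_b(w)$ and all other coefficients zero. Here $c_0\le1$ is a small constant. There are at most $2^{15d}$ intervals, each of length at least $2^{-15d}$.

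For $\xi_i\in I_w$ and $\xi_j\in J_b$, put $h_{ij}=c_0\phi_{I_w}(\xi_i)\phi_{J_b}(\xi_j)$ and give the pair $\{i,j\}$ the probability
$$\rho\big\{\tfrac12+h_{ij}Y_{ib}\big\},\qquad Y_{ib}=v_b(w)+u_b(w)U_{ib}.$$
The $U_{ib}$ are independent and uniform on $[-1,1]$. Give all other pairs the probability $\rho/2$, and draw the edges independently given these probabilities.

For the first explanation, assign owners as in Step 2. Double the term $h_{ij}u_b(w)U_{ib}$ if $i$ is the owner, and drop it otherwise. Since $4u^2\le4\gamma/(128d)\le\gamma'/128$, the doubled terms are $\gamma'$-attainable. Run the $d$ martingales of each owner in parallel. Lemma 5.2 then gives a mixture of random design models with graphon $f$.

For the second explanation, let $G_0$ be the event that no $J_b$ contains more than $8n/d$ latent variables. Condition on the following information:

- which latent variables lie in $(1/2,1]$, and their values;
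- the relative position of each other $\xi_i$ within its interval $I_w$.

This determines $G_0$ and the weights $h_{ij}$, while the words of the nodes in $[0,1/2]$ remain i.i.d. Use the cells $\{i\}\times\{j:\xi_j\in J_b\}$, ordered by $(i,b)$, and put every remaining pair in a cell of its own. Given the earlier symbols, $Y_{ib}$ is either zero or a fresh $\gamma$-attainable variable. Reveal each symbol when its martingale ends. Lemma 5.2, with $m=8n/d$, gives a mixture of models with $f\equiv1/2$.

Each $(\theta_e-\rho/2)^2$ is at most $\rho^2c_0^2\delta^2$ and has mean at least $\rho^2c_0^2\delta^2/72$. By (5.1) the risk is at least $c\rho^2\min\{1,\kappa d/n\}$.

For (A) with $k\ge2^{15}$, take $d=\lfloor\frac1{15}\log_2k\rfloor$. For (B), take $d=\max\{1,\lfloor\frac1{32}\log_2(n/\kappa)\rfloor\}$. Then $\delta\le C2^{-15d}$, so $f\in\mathcal F_\alpha(M)$ for small $c_0$. $\Box$

### 5.2 Markov dependence

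Step 1 hides *bounded* coefficients in the noise. A uniformly ergodic chain produces block averages with nearly Gaussian tails, and the largest of these reveals that they do not come from a Hölder function. This changes the rate.

**Theorem 5.2.** *Let $\rho=1$, $0<\alpha<1$, $\eta>0$ and $\tau=(1-\chi)^{-1}$. If $n^\eta\le\tau\le n^{1-\alpha-\eta}$ and $n\ge n_0(\alpha,M,\eta)$, then*
$$R_{\rm ran}(\mathcal F_\alpha(M),\mathcal M(\chi))\asymp\nu:=\Big(\frac\tau{n^2}\Big)^{\frac\alpha{1+\alpha}}(\log n)^{-\frac1{1+\alpha}} .$$

The proof is in Section C. The upper bound is attained by least squares over those partitions whose block averages look Hölder at every fine scale.

**Remark 5.1.** Theorem 5.2 concerns exactly the model of Theorem 5.2 in [16]. In this range the bound there exceeds the minimax risk by a factor of order $(\tau\log n)^{(2+\alpha)/(1+\alpha)}$.

## 6 Discussion

Under a bound on the dependence length, the fixed design problem is now solved up to constants for all $n$, $k$, $\alpha\le1$, $\rho$ and $\tau\ge2$. Drawing the latent variables at random does not help, because an unknown order can imitate the structure we wish to estimate. Further assumptions on the noise can help, as Theorem 5.2 shows.

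Some cases remain open. We have not determined the fixed design rate under $\mathcal M(\chi)$ for $k=2$, or the random design rate under $\mathcal D(\tau)$ for $k>n/\log n$. For Markov chains in the random design, we have the exact rate only in the setting of Theorem 5.2. The upper bounds of Theorem 4.2 apply in all these cases. Our estimators are combinatorial, and we make no claim about efficient computation.

# Supplemental Material

## A Proof of Proposition 3.2

Assume first that $\sum_{h\ge1}\Delta(h)\le1$ and $\|a\|_\infty\le1/36$. Put $S=\sum_sa_s(B_s-\mathbb EB_s)$ and $p_t=\mathbb E(B_t\mid\mathcal B_{t-1})$. Since $B_t$ is binary,
$$d_t:=\mathbb E(S\mid\mathcal B_t)-\mathbb E(S\mid\mathcal B_{t-1})=(B_t-p_t)g_t ,$$
where $g_t$ is $\mathcal B_{t-1}$-measurable and
$$|g_t|\le b_t:=|a_t|+2\sum_{h\ge1}\Delta(h)|a_{t+h}| .$$
Here $\|b\|\le3\|a\|$ and $\|b\|_\infty\le1/12$. As $e^{x-x^2}\le1+x$ for $|x|\le1/2$,
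$$\mathbb E\big(e^{2d_t-4b_t^2B_t}\mid\mathcal B_{t-1}\big)\le e^{-2p_tg_t}(1+2p_tg_t)\le1 .$$
Thus $\mathbb E\exp(2S-4\sum_tb_t^2B_t)\le1$. The Cauchy–Schwarz inequality gives
$$\Lambda(a)\le2\rho\|b\|^2+\tfrac12\Lambda(a'),\qquad a'_t=4b_t^2 .$$
Moreover $\|a'\|_\infty\le1/36$ and $\|a'\|\le\|a\|$.

Let $H$ be the supremum of $\Lambda(a)/\|a\|^2$ over $0<\|a\|_\infty\le1/36$. It is finite by Hoeffding's lemma. We have shown $H\le18\rho+H/2$, so $H\le36\rho$.

In general, put $m=\lfloor\tau\rfloor$ and split the indices into residue classes modulo $m$, as in [6]. By monotonicity, $\sum_{h\ge1}\Delta(hm)\le(\tau-1)/m\le1$, so the first case applies to each class. If $a^{(j)}$ is the restriction of $a$ to class $j$, convexity gives
$$\Lambda(a)\le m^{-1}\sum_j\Lambda(ma^{(j)})\le36\rho m\|a\|^2 .\qquad\Box$$

## B Proofs of Auxiliary Results for Theorem 5.1

**Proof of Lemma 5.2.** Let $T_e$ be i.i.d. uniform on $(0,1]$ and independent of $D$. Put $t_e=\lceil2rT_e\rceil$, and set $D_{e,t}=0$ for $t>r$. Given $(T,D)$, draw the edges independently with probabilities $\rho(\mu_e+2rD_{e,t_e})$. These lie in $[0,1]$ because $2r\gamma\le1/4$. Averaging over $T$ recovers the law in the statement.

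Let $\omega$ list the cells in turn, each in increasing order of $T_e$, and condition on $\omega$. The mean is $\rho\mu$, since $D$ is centered and independent of $T$.

Let $e'$ and $e$ occupy positions $s-h$ and $s$. Let $F$ be the event that they lie in the same cell and $t_e=t_{e'}\le r$. Given $T$, and off $F$, the variable $D_{e,t_e}$ either is zero or comes later in the filtration than every increment used for $B_1,\dots,B_{s-h}$. Hence
$$|\mathbb E(B_s\mid\mathcal B_{s-h})-\rho\mu_e|\le2r\gamma\rho\;\mathbb P(F\mid\mathcal B_{s-h}).$$

Condition further on $D$ and on the values $T$ in the first $s-h$ positions. The later values in the cell of $e'$ form an ordered uniform sample from $(T_{e'},1]$. If $t_{e'}\le r$, this interval has length at least $1/2$. Each point of the sample then shares the index $t_{e'}$ with probability at most $1/r$. The event $F$ requires at least $h$ of them to do so. Therefore
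$$\Delta(h)\le2r\gamma\rho\;\mathbb P\{\mathrm{Bin}(\lfloor m\rfloor,1/r)\ge h\}.$$
Summing over $h$ gives at most $2\rho\gamma m\le\tau/2\le\tau-1$. $\Box$

**Proof of Lemma 5.3.** We work in units of $\gamma$, so that increments must be at most one.

(a) Let $S$ be the sum of $t$ independent uniform variables on $[-1/2,1/2]$, and let $F$ be its distribution function. By Ball's cube slicing theorem [1], the density of $S$ is at most $\sqrt{2/t}$. The variable $L(2F(S)-1)$ is uniform on $[-L,L]$. If $t\ge8L^2$, changing one summand changes it by at most one, so its Doob martingale has increments at most one. For $L=\delta/\gamma$ we have $8L^2\le1/(16\gamma)\le r$.

(b) Let $L=2^J$ be the largest power of two with $16L^2\le r$, and put $\delta=\gamma L$. The stated bounds on $\delta$ follow.

For an interval $I$ of length $\ell$ with integer endpoints, let $\pi_I$ give mass $1/\ell$ to each interior integer and $1/(2\ell)$ to each endpoint. Let $\partial_I$ be uniform on the two endpoints. By (a) and one step of unbiased rounding, we reach $\pi_{[-L,L]}$ in $8L^2+1$ steps.

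On $I=[0,\ell]$ with $\ell\ge2$, use the Moran chain [8], which moves from $i$ to each of $i\pm1$ with probability $i(\ell-i)/\ell^2$. It is a martingale. The second difference of $i(\ell-i)$ is $-2$, so one step sends $\pi_I$ to
$$(1-2/\ell^2)\pi_I+(2/\ell^2)\partial_I .$$
After $\ell^2$ steps the weight of $\pi_I$ is below $1/2$. Randomizing between this and staying still, we reach exactly $\frac12\pi_I+\frac12\partial_I$.

Now $\pi_I$ is the average of the corresponding laws on the two halves of $I$. We can thus freeze the component $\partial_I$ and repeat the operation on each half. At each stage the component is selected from its conditional law given the current position.

Carry this out at the dyadic levels $j=0,\dots,j_0-1$ of $[-L,L]$, where
$$j_0=\min\{J,\lceil\log_4d\rceil\}+1 .$$
This takes fewer than $6L^2$ steps. With probability $2^{-j-1}$ we finish at a uniform endpoint of a uniform interval of level $j<j_0$. With probability $2^{-j_0}$ we finish with law $\pi_I$, for a uniform interval $I$ of level $j_0$.

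If this last interval has length one, then $\pi_I=\partial_I$. If its length is $\ell\ge2$, then $\ell\le L/\sqrt d$, and we add one uniform step on $[-1/2,1/2]$. The result is a mixture of two uniform laws centered at the midpoint of $I$. Their half-widths are $(\ell\pm1)/2$ and their weights are $(\ell\pm1)/(2\ell)\ge1/4$. The total number of steps is at most $16L^2\le r$.

Let $\sigma$ record the level, the interval and the final binary choice. Let $v$ be the resulting endpoint or midpoint, and $u$ the half-width, which is zero for an endpoint. A symbol of level $j$ has probability at least $4^{-j-1}\ge1/(64d)$. The mean level is at most one, so the entropy is at most $4$ bits. Finally, $|v|=L$ with probability at least $1/2$. $\Box$

## C Proof of Theorem 5.2

Choose powers of two $K_0\asymp\{n^2/(\tau\log n)\}^{1/(2+2\alpha)}$ and $K\asymp K_0(\log n)^{1/(2\alpha)}$, with $K\ge K_0$. Then
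$$\frac{\tau K_0^2}{n^2}\asymp\frac{K_0^{-2\alpha}}{\log n}\asymp K^{-2\alpha}\asymp\nu,\qquad\nu\le n^{-\alpha},\qquad n^2\nu\ge c\tau n^{1+\eta/2}. \tag{C.1}$$
Both $K$ and $n/K$ grow at least as a power of $n$.

### C.1 The lower bound

Put $m=\lceil64n^2/K_0^2\rceil$, so that $\tau/m\asymp\nu$. Let $X(t)$, $t\ge0$, be a fair coin that is tossed again at the points of a Poisson process of rate $1/(\tau-1)$. Independently, let $\Gamma$ have the Gamma$(m+1,1)$ law and let $T_1,\dots,T_m$ be i.i.d. uniform on $[0,1]$. Define
$$Y_i=X(\Gamma T_i),\qquad V=\Gamma^{-1}\int_0^\Gamma X(t)\,dt-\tfrac12 .$$

Given $(X,\Gamma)$, the $Y_i$ are i.i.d. Bernoulli$(1/2+V)$. On the other hand, the sorted times $\Gamma T_i$ have i.i.d. standard exponential spacings, independent of their ranks. In that order, the $Y_i$ form a chain that copies with probability $\chi$ and otherwise tosses a fair coin. Consequently
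$$\mathbb EV^2=\mathrm{Cov}(Y_1,Y_2)=\frac1{4m(m-1)}\sum_{s\ne t}\chi^{|s-t|}\asymp\nu .$$
Jensen's inequality and Proposition 3.2 give $\mathbb Ee^{amV}\le e^{36\tau ma^2}$ for $|a|\le1/(36\tau)$. Hence $|V|\le C\sqrt{\nu\log n}\le CK_0^{-\alpha}$ with probability at least $1-n^{-8}$.

Take $f$ as in (2.1) with $K_0$ equal intervals and $\beta_{IJ}=c_0V_{IJ}$. The $V_{IJ}$ are copies of $V$, independent up to symmetry. Draw the edges independently given $f$ and $\xi$.

Let $G_1$ be the event that all $|V_{IJ}|\le CK_0^{-\alpha}$. For small $c_0$, on this event $f\in\mathcal F_\alpha(M)$ and $\mathcal M(\chi)$ holds. Let $G_0$ be the event that no interval contains more than $8n/K_0$ latent variables.

For $\xi\in G_0$ the same graph can be produced in another way. Activate each pair of block $(I,J)$ independently with probability $c_0\phi_I(\xi_i)\phi_J(\xi_j)$. Give the active pairs distinct variables $Y$ from the copy belonging to their block, and give inactive pairs independent fair coins.

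Condition on the activations and the ranks. List the active pairs block by block in order of rank, followed by the inactive pairs. This is a first-order chain with mean $1/2$ that tosses a fresh fair coin with probability at least $1-\chi$ at every step. It satisfies $\mathcal M(\chi)$. Lemma 5.1 and (5.1) now bound the risk below by $c\nu-Cn^{-6}\ge c\nu/2$.

### C.2 The estimator

Call $z:[n]\to[K]$ *balanced* if all its groups have size between $n/(2K)$ and $2n/K$. For $k=K_0,2K_0,\dots,K$, merge consecutive labels in equal batches to obtain $k$ groups. Let $\Pi^z_k$ be the orthogonal projection that averages over the resulting blocks. Each block has size of order $n^2/k^2$.

For a block $b$ of level $k>K_0$, let $W_b$ be the value of $(\Pi^z_k-\Pi^z_{k/2})A$ on $b$. A balanced $z$ is *admissible* if
$$|W_b|\le\delta_k:=5Mk^{-\alpha}$$
for all such levels and blocks. Choose an admissible $\hat z$ minimizing $\|A-\Pi^z_KA\|$, and put $\hat\theta=\Pi_K^{\hat z}A$. If no partition is admissible, put $\hat\theta=1/2$.

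Below, $\mathsf L$ denotes a quantity of the form $C(\log n)^C$ that may change from line to line.

### C.3 Reduction to finite-range dependence

Condition on $\xi$, and cut $(B_s)$, starting from its end, into windows of length $l$. Each transition between windows can be generated from an independent innovation. With probability $q=1-\chi^l$, this innovation draws the new window uniformly, regardless of the past.

Put $p=\lceil10q^{-1}\log n\rceil$. Define $\tilde A$ by computing each window from only the last $p$ innovations, starting from the zero window. The first $p$ windows are left unchanged. Then $\mathbb P(\tilde A\ne A)\le n^{-8}$, and $\tilde\theta=\mathbb E\tilde A$ is within $n^{-8}$ of $\theta$ in every coordinate. It suffices to analyse the estimator applied to $\tilde A$. Put $\varepsilon=\tilde A-\tilde\theta$.

Group the windows into *segments* of $p$ windows. A segment has at most $m=lp$ positions, and $m\le C\tau\log n$ by (3.1). Each segment of $\tilde A$ depends only on its own innovations and those of the previous segment. Since $|\mathrm{Cov}(B_s,B_{s+h})|\le\Delta(h)$, the covariance matrix of $\tilde A$ has operator norm at most $C\tau$.

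We use two published results.

- **Talagrand's convex distance inequality [13].** Let $\zeta$ have independent coordinates. Suppose $F(\zeta)-F(\zeta')\le\sum_ia_i(\zeta)\mathbf 1(\zeta_i\ne\zeta_i')$, with $a_i\ge0$ and $\sum_ia_i^2\le\sigma^2$. Then $\mathbb P(|F-\mathrm{med}\,F|\ge t)\le4e^{-t^2/(4\sigma^2)}$.
- **The Berry–Esseen bound of Chen and Shao [2, Theorem 2.6].** A sum of centered $m$-dependent variables $X_s$, with total variance one, is within Kolmogorov distance $Cm^2\sum_s\mathbb E|X_s|^3$ of the standard normal law.

Let $F\ge0$ be convex and $1$-Lipschitz on $\mathbb R^{\mathcal E}$. The first result applies to $F(\tilde A)$, with one coordinate for the innovations of each segment. Take $a_i$ to be the $\ell_1$ norm of a subgradient over segments $i$ and $i+1$, which gives $\sigma^2=4m$. With $x=3n\log n$, it follows that
$$\mathbb P\Big(\big|F(\tilde A)-\{\mathbb EF(\tilde A)^2\}^{1/2}\big|\ge C\sqrt{mx}\Big)\le e^{-x}. \tag{C.2}$$

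### C.4 The true partition is admissible

Let $z^*(i)=\lceil K\xi_i\rceil$. The events in this subsection fail with total probability $O(n^{-2})$.

By Chernoff's bound, $z^*$ is balanced. Each segment is a graph $H$ with at most $m$ edges that does not depend on $\xi$. Let $S$ be the set of non-isolated vertices of such an $H$, or a neighbourhood in $H$. By Chernoff's bound again, every such $S$ has at most $C(|S|/K+\log n)$ nodes in each group of $z^*$.

Sum the neighbourhood bound over the vertices of $H$ in one group. This shows that any block of level $K$ has at most $w=\mathsf L(1+\tau/K)$ pairs in any segment.

Now apply Hoeffding's inequality given $\xi$, separately to the odd and the even segments. The square of every level $K$ block average of $\varepsilon$ is at most
$$\frac{CwK^2\log n}{n^2}\le\mathsf L\Big(\frac1\tau+\frac1K\Big)\nu=o(K^{-2\alpha}).$$
The same bound holds for coarser blocks. The contribution of $\theta$ to $|W_b|$ is at most $4Mk^{-\alpha}$. Hence $z^*$ is admissible.

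### C.5 Admissible partitions retain little noise

Condition on $\xi$. Fix a balanced $z$ and a level $k>K_0$. Put
$$\sigma_b^2=\mathrm{Var}\,W_b,\qquad\beta=12/\min\{\alpha,\eta\},\qquad v_k=\beta\delta_k^2/\log n .$$
By (C.1), $v_k\ge\nu/\mathsf L$ and $\sigma_b^2\le C\tau k^2/n^2\le\mathsf L\nu$. There are two cases.

*Case 1: $\sum_b|b|\sigma_b^2\le2Nv_k$.* By (C.2), with probability at least $1-e^{-x}$,
$$\|(\Pi^z_k-\Pi^z_{k/2})\varepsilon\|^2\le4Nv_k+Cmx. \tag{C.3}$$

*Case 2: $\sum_b|b|\sigma_b^2>2Nv_k$.* The blocks with $\sigma_b^2\ge v_k$ then contain at least $N/\mathsf L$ pairs. For such a block, $W_b$ is a sum of at most $Cu$ terms bounded by $C/u$, where $u=n^2/k^2$. These terms are $2m$-dependent in the latent order. The normal approximation therefore has error at most
$$Cm^2u^{-2}\sigma_b^{-3}\le\mathsf L\sqrt\nu\le\mathsf Ln^{-\alpha/2}.$$
A normal variable with any mean and variance at least $v_k$ exceeds $2\delta_k$ in absolute value with probability at least $n^{-3/\beta}$. So $\mathbb P(|W_b|\ge2\delta_k)\ge n^{-3/\beta}/2$.

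The function $F=\{\sum_b|b|(|W_b|-\delta_k)_+^2\}^{1/2}$ is convex and $1$-Lipschitz. By (C.1),
$$\mathbb EF^2\ge n^{2-\eta/4}\nu/\mathsf L\ge\tau n^{1+\eta/4}/\mathsf L .$$
This is of larger order than $mx\le\mathsf L\tau n$. By (C.2), $\mathbb P(F=0)\le e^{-x}$. Thus $z$ is admissible with probability at most $e^{-x}$.

At the coarsest level, (C.2) gives $\|\Pi^z_{K_0}\varepsilon\|^2\le C\tau K_0^2+Cmx$ with probability at least $1-e^{-x}$. Take a union bound over the at most $K^n$ partitions and all levels, and sum (C.3) over $k$. With probability $1-O(n^{-2})$, every admissible $z$ satisfies
$$\|\Pi_K^z\varepsilon\|^2\le C\tau K_0^2+\frac{Cn^2K_0^{-2\alpha}}{\log n}+\mathsf L\tau n\le Cn^2\nu. \tag{C.4}$$

### C.6 Conclusion

Put $y_z=(I-\Pi_K^z)\tilde\theta$. By (C.2) and a union bound, $|\langle y_z,\varepsilon\rangle|\le C\|y_z\|\sqrt{mx}$ for all balanced $z$, with probability $1-O(n^{-2})$. The residual sum of squares of $z$ equals
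$$\|y_z\|^2+2\langle y_z,\varepsilon\rangle+\|\varepsilon\|^2-\|\Pi_K^z\varepsilon\|^2 .$$
Comparing $\hat z$ with $z^*$ gives
$$\|y_{\hat z}\|^2\le\|y_{z^*}\|^2+C(\|y_{\hat z}\|+\|y_{z^*}\|)\sqrt{mx}+\|\Pi_K^{\hat z}\varepsilon\|^2 .$$
Here $\|y_{z^*}\|^2\le Cn^2K^{-2\alpha}\le Cn^2\nu$ and $mx\le n^2\nu$. Together with (C.4), this yields
$$\|\hat\theta-\tilde\theta\|^2=\|y_{\hat z}\|^2+\|\Pi_K^{\hat z}\varepsilon\|^2\le Cn^2\nu .$$
The loss is at most one on the exceptional events, whose probability is $O(n^{-2})=O(\nu)$. $\Box$
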